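\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\real}{\mathbb R}
\newcommand{\rat}{\mathbb Q}
\newcommand{\ord}{\mathcal O}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\pref}[1]{\textnormal{(\ref{#1})}}
\newcommand{\vide}[1]{\textnormal{(see~\ref{#1})}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Superrigidity in infinite covolume]{A superrigidity theorem for convex
cocompact groups of infinite covolume}
\author{Claude}
\date{Autonomous unpublished manuscript}

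\begin{abstract}
Every lattice in $\Sp(n,1)$, $n\ge5$, has a finitely generated, Zariski dense
subgroup~$\Gamma$ of infinite index with the following property: a
finite-dimensional representation of~$\Gamma$ virtually extends to the ambient
algebraic group whenever its graph is neat on a congruence subgroup. If the lattice
is cocompact, then $\Gamma$ is convex cocompact, hence Gromov hyperbolic. All
congruence subgroups of~$\Gamma$ have vanishing first cohomology in every
representation of the ambient group. If the corresponding lattice in $\Sp(n-1,1)$
has finite congruence kernel, then $\Gamma$ can be chosen so that every
representation virtually extends.
\end{abstract}

\maketitle

\section{Introduction}

Witte \cite{Witte} showed that superrigidity in a simply connected, solvable Lie
group does not require finite covolume: a Zariski density assumption is enough. In
a semisimple group it is far from enough, as Schottky subgroups show. Bass and
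Lubotzky \cite{BL,Lub} nevertheless found superrigid discrete subgroups of infinite
covolume. These are fiber products in a product of two groups of real rank one, and
they contain a direct product of two infinite groups.

We look for the same behavior at the opposite extreme, among convex cocompact
subgroups of a single group of real rank one. We obtain it for all representations
that satisfy a congruence condition.

\begin{defn}[cf.~\cite{Witte}]
Let $\Gamma$ be a discrete subgroup of a Lie group~$G$. A representation
$\alpha\colon\Gamma\to\GL_N(\real)$ \emph{virtually extends} if it agrees, on a
subgroup of finite index, with a continuous representation~$\sigma$ of~$G$. We call
$\Gamma$ \emph{superrigid} if every~$\alpha$ virtually extends, with $\sigma(G)$
inside the Zariski closure of $\alpha(\Gamma)$.
\end{defn}

A lattice~$\Lambda$ in $\Sp(n,1)$, $n\ge2$, is arithmetic. After passing to a
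subgroup of finite index, it is a subgroup of finite index in the integer points of
a $\rat$-group whose group of real points is
\[ G=\Sp(n,1)\times\Sp(n+1)^{d-1} \]
\vide{setup}. Here $d=1$ exactly when $\Lambda$ is not cocompact. Even for
$\Lambda$ itself, it is to~$G$ that representations extend. We write $G(m)$ for the
principal congruence subgroup of level~$m$. A \emph{congruence subgroup} of
$\Gamma\subset G(1)$ is a subgroup that contains some $\Gamma\cap G(m)$.

\begin{defn}
An invertible matrix is \emph{neat} if its eigenvalues generate a torsion-free
subgroup of~$\mathbb C^\times$. A representation~$\alpha$ of~$\Gamma$ has
\emph{neat graph} on a subgroup~$\Gamma'$ if $\gamma\oplus\alpha(\gamma)$ is neat
for all $\gamma\in\Gamma'$. It is of \emph{congruence type} if it has neat graph on
some congruence subgroup.
\end{defn}

\begin{rem}
If $\Gamma$ is finitely generated, every representation has neat graph on some
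subgroup of finite index \cite[Thm.~6.11]{Rag}. So the only requirement is that
this subgroup can be taken to be a congruence subgroup. The condition does not by
itself make a representation algebraic. For example, every unipotent representation
is of congruence type.
\end{rem}

\begin{thm}\label{main}
Let $\Lambda$ be a lattice in $\Sp(n,1)$, with $n\ge5$, and let $G$ be as above.
Then $\Lambda$ has a finitely generated, torsion-free subgroup~$\Gamma$, Zariski
dense in~$G$, with the following properties.
\begin{enumerate}
\item\label{main-thin}
The limit set of\/~$\Gamma$ is a proper subset of the boundary of quaternionic
hyperbolic space, so $\Gamma$ has infinite covolume. If $\Lambda$ is cocompact,
then $\Gamma$ is convex cocompact.
\item\label{main-virt}
Every representation~$\alpha$ of\/~$\Gamma$ of congruence type virtually extends to
a representation~$\sigma$ of~$G$, and $\sigma(G)$ lies in the Zariski closure of
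$\alpha(\Gamma)$.
\item\label{main-exact}
A representation of\/~$\Gamma$ extends to~$G$ if and only if it has neat graph
on~$\Gamma$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cohomology}
If\/ $\Gamma'$ is a congruence subgroup of\/~$\Gamma$, then $H^1(\Gamma',V)=0$ for
every finite-dimensional representation~$V$ of~$G$. In particular, $\Gamma'$ has
finite abelianization, and the restriction to~$\Gamma'$ of any continuous
homomorphism from $G$ to a Lie group is locally rigid.
\end{cor}

We have not been able to remove the congruence condition. The next result shows
that the only obstacle is the congruence subgroup problem for a lattice.

\begin{thm}\label{conditional}
Let $n\ge5$. If some cocompact lattice in $\Sp(n-1,1)$ has finite congruence
kernel, then $\Sp(n,1)$ has a convex cocompact subgroup of infinite covolume that
is Zariski dense and superrigid in the corresponding group~$G$.
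\end{thm}

We do not know whether the hypothesis of Thm.~\ref{conditional} is ever satisfied.
Serre's original conjecture for groups of rank one predicts that it is not, while
the superrigidity of these lattices points the other way. Theorem~\ref{main} and
Cor.~\ref{cohomology} are unconditional.

The group~$\Gamma$ is generated by deep congruence subgroups of the stabilizers of
$n$ mutually orthogonal hyperplanes. The depth keeps their translates apart, which
makes $\Gamma$ geometrically small \vide{geometry}. On the other hand, the
relations inside these stabilizers determine the Lie algebra of~$G$ \vide{glue}, and
they force compatible congruence quotients to generate a finite group
\vide{finite}.

\begin{rem}
The two algebraic steps are in the spirit of the presentations of Curtis, Tits and
Steinberg. The factorization of a representation into an algebraic part and a finite
part is familiar from \cite[\S16]{BMS}. Separating hyperplanes by congruence
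conditions goes back to Millson \cite{Millson}, and our geometric step is a relative
of the combination theorems of \cite{BC,Gitik}. Superrigid subgroups have been used
to constrain the representations of larger hyperbolic groups in \cite{CST}, where
the conclusion is nonlinearity.
\end{rem}

\section{Preliminaries}

\begin{notation}\label{setup}
Let $K$ be a totally real number field of degree~$d$, with one real embedding
singled out. Let $D$ be a totally definite quaternion algebra over~$K$, with maximal
order~$\ord$. Let $a$ be an integer of~$K$ that is positive in the chosen embedding
and negative in the others. On $D^{n+1}$, with basis $e_0,\dots,e_n$, put
\[ h(x,y)=-a\,\bar x_0y_0+\bar x_1y_1+\dots+\bar x_ny_n . \]
Let $\mathbf G$ be the unitary group of~$h$, regarded as a $\rat$-group by
restriction of scalars, and let $G=\mathbf G(\real)$. Both are simply connected.
The group $G(m)$ consists of the elements of $\mathbf G(\rat)$ that preserve
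$\ord^{n+1}$ and are congruent to~$1$ modulo~$m$. It is neat if $m\ge3$.

Every lattice in $\Sp(n,1)$, $n\ge2$, is conjugate to one that is commensurable with
the projection of such a group~$G(1)$. This follows from arithmeticity
\cite{Corlette,GS} and the classification of forms of type~$C$. The last $n$
coefficients of~$h$ can be normalized to~$1$ because totally positive elements
of~$K$ are reduced norms from~$D$.

For a nonempty subset $I$ of $\{1,\dots,n\}$, let $\mathbf G_I$ be the subgroup that
fixes $e_j$ for all $j\notin I\cup\{0\}$. It is a group of the same kind, with $|I|$
in place of~$n$. Its arithmetic subgroups are Zariski dense in it, and it has strong
approximation \cite[Thms.~4.10 and~7.12]{PR}. For $1\le i\le n$, we write $H_i$ for
the stabilizer of~$e_i$ in~$G$.
\end{notation}

\begin{thm}[{\cite{Corlette,GS}; see \cite[\S2]{BL}}]\label{lattice}
Let $n\ge3$, and let $\Delta$ be a subgroup of finite index in $H_i\cap G(1)$. Every
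representation $\Delta\to\GL_N(\real)$ agrees, on a subgroup of finite index, with
an algebraic representation of~$H_i$. \qed
\end{thm}

\begin{lem}\label{neat}
Let $\sigma$ be an algebraic representation of a linear algebraic group, and let
$g$ be an element of that group. If $g\oplus b$ is neat and $b^k=\sigma(g^k)$ for
some $k\ge1$, then $b=\sigma(g)$.
\end{lem}

\begin{proof}
The Zariski closure of the group generated by a neat matrix is connected, because
the character group of its diagonalizable part is torsion free. So $g\oplus b$ is in
the Zariski closure of the group generated by its $k$th power. That closure lies in
the graph of~$\sigma$.
\end{proof}

Recall that the Steinberg group of type~$C_l$, $l\ge2$, over a commutative ring~$A$
has generators $x_\beta(t)$, for $\beta$ a root and $t\in A$. Its relations are
additivity in~$t$ and the Chevalley commutator formula for each pair of roots that
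are not opposite.

\begin{lem}\label{steinberg}
If $A$ is a finite local ring of residue characteristic at least~$7$, then this
Steinberg group is finite.
\end{lem}

\begin{proof}
The kernel of its map to the finite group $\Sp_{2l}(A)$ is generated by symbols, so
it is central \cite{Stein}. By Schur's theorem the commutator subgroup is finite.
The abelianization is generated by finitely many elements of finite order.
\end{proof}

\begin{notation}\label{space}
Let $X$ be quaternionic hyperbolic $n$-space, defined by~$h$ at the chosen
embedding. Its points are represented by vectors with $h(x,x)=-1$, its metric is
given by $\cosh d(x,y)=|h(x,y)|$, and it is a $\mathrm{CAT}(-1)$ space. Let $o$ be
the point on the line through~$e_0$. A vector with $h(v,v)=1$ determines a totally
geodesic hyperplane $Y_v=\{x\mid h(x,v)=0\}$. We have
\[ \sinh d(x,Y_v)=|h(x,v)|,\qquad
   \cosh d(Y_v,Y_w)=|h(v,w)|\ \text{ if }|h(v,w)|>1 . \]
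If $u\ne0$ is isotropic, then $\log|h(x,u)|$ is a Busemann function.

If $z$ is the point of a closed convex set nearest to~$x$, and $y$ is in that set,
then $\cosh d(x,y)\ge\cosh d(x,z)\cosh d(z,y)$. Hence
\begin{equation}\label{projection}
d(x,z)+d(z,y)\le d(x,y)+2 .
\end{equation}
\end{notation}

The following is a case of the stability of local quasigeodesics.

\begin{lem}[{\cite[Chap.~3]{CDP}}]\label{local}
There are constants $r,R>0$ with the following property. Suppose that, on a
rectifiable path in~$X$, the endpoints of every subpath of length $\ell\le r$ are at
distance at least $\ell-3$. Then the geodesic joining the endpoints of the path lies
in the $R$-neighborhood of the path. \qed
\end{lem}

\section{The theorems and their proofs}

Throughout this section, $n\ge5$.

\begin{defn}\label{construction}
Choose a subgroup~$\Delta_i'$ of finite index in $H_i\cap G(1)$, for each
$i=1,\dots,n$. For a positive integer~$q$, put
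\[ \Delta_i=\Delta_i'\cap G(q),\qquad
   \Gamma=\langle\Delta_1,\dots,\Delta_n\rangle . \]
Let $U_I$ be the principal congruence subgroup of level~$q$ in the finite adelic
points of~$\mathbf G_I$. For each nonempty proper subset~$I$ of $\{1,\dots,n\}$,
strong approximation shows that $\bigcap_{i\notin I}\Delta_i'$ has open closure in
these adelic points. So, for all sufficiently divisible~$q$,
\begin{equation}\label{dense}
\Delta(I):=\bigcap_{i\notin I}\Delta_i\quad\text{is dense in }U_I
\text{ for every such }I .
\end{equation}
We choose such a~$q$. We also require it to be divisible by~$60$, by the norm
of~$a$, and by every prime over which $D$ has a ramified place, and to be large
enough for Prop.~\ref{geometry}.
\end{defn}

The group~$\Gamma$ is finitely generated and neat. We first show that it is small.

\begin{prop}\label{geometry}
If $q$ is sufficiently large, then the limit set of\/~$\Gamma$ is a proper subset
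of~$\partial X$. If, in addition, $K\ne\rat$, then $\Gamma$ is convex cocompact.
\end{prop}

\begin{proof}
Let $r$ and $R$ be as in Lem.~\ref{local}. They do not depend on~$q$.

\emph{Step 1. The position of two hyperplanes.}
Let $v\in\Gamma e_i$ and $w\in\Gamma e_j$ be distinct, with $i,j\ge1$. Then
$z=h(v,w)-\delta_{ij}$ lies in~$q\ord$. At each of the $d-1$ embeddings where $h$ is
positive definite, $z$ has absolute value at most~$2$. If $z\ne0$, the product of
all $d$ absolute values is at least~$q^d$, so $|z|\ge q$ at the chosen embedding.
Thus one of the following holds:
\begin{enumerate}
\item[(a)] $\cosh d(Y_v,Y_w)\ge q-1$;
\item[(b)] $i\ne j$ and $h(v,w)=0$;
\item[(c)] $i=j$ and $h(v,w)=1$.
\end{enumerate}
In case~(c), $(w-v)/q$ is a nonzero isotropic vector of~$\ord^{n+1}$, so $K=\rat$.

\emph{Step 2. Horoballs.}
Suppose $K=\rat$, and put $\epsilon=q^{-1/2}$. For nonzero isotropic
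$u\in\ord^{n+1}$, let $B_u=\{x\mid |h(x,u)|\le\epsilon\}$. Among the $B_u$ with a
given center there is a largest, and we reserve the word \emph{horoball} for these.
Decomposing vectors along a point $x\in X$ and its orthogonal complement gives
\[ |h(u,u')|\le2\,|h(x,u)|\,|h(x,u')|,\qquad
   |h(v,u)|\le|h(x,u)|\ \text{ if }x\in Y_v . \]
A nonzero element of~$\ord$ has absolute value at least~$1$. So, for large~$q$,
distinct horoballs are more than~$r$ apart, and a horoball within distance~$r$
of~$Y_v$ has its center in~$\partial Y_v$.

In case~(c), suppose $x\in Y_v$ and $y\in Y_w$ satisfy $d(x,y)\le r$. With
$u=(w-v)/q$, we have $|h(x,u)|=|h(x,w)|/q\le(\sinh r)/q\le\epsilon$, and likewise
for~$y$. So $x$ and~$y$ lie in a common horoball.

\emph{Step 3. A quasiconvex set.}
Let $Z$ be the union of the hyperplanes $\gamma Y_{e_i}$, for $\gamma\in\Gamma$ and
$1\le i\le n$, together with the horoballs that meet them. (There are no horoballs
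if $K\ne\rat$.) The set~$Z$ is $\Gamma$-invariant. It is connected by rectifiable
paths, because all the $Y_{e_i}$ contain~$o$, and $\Gamma$ is generated by elements
that preserve one of them.

We claim that two points $x,y\in Z$ with $d(x,y)\le r$ are joined in~$Z$ by a path
of length at most $d(x,y)+2$. This is clear if they lie in a common hyperplane or
horoball. Otherwise, for large~$q$, Steps 1 and~2 allow us to assume that
$x\in Y_v$ and $y\in B$, where $B$ is either a hyperplane~$Y_w$ with $h(v,w)=0$ or a
horoball centered in~$\partial Y_v$. In both cases, the point~$z$ of~$B$ nearest
to~$x$ lies in~$Y_v$. The segments $[x,z]$ and $[z,y]$ therefore lie in~$Z$, and the
claim follows from~\eqref{projection}.

Now join any two points of~$Z$ by a path in~$Z$ whose length is within~$1$ of the
infimum. By the claim, Lem.~\ref{local} applies to this path. So every geodesic with
endpoints in~$Z$ lies in the $R$-neighborhood of~$Z$.

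If $K\ne\rat$, then each $\Delta_i$ is cocompact on~$Y_{e_i}$, so $\Gamma$ is
cocompact on~$Z$. Its orbits are then quasiconvex, which means that it is convex
cocompact.

\emph{Step 4. The limit set.}
Let $x$ be the point at distance~$t$ from~$o$ in the direction of
$e_1+\dots+e_n$. Then $\sinh d(x,Y_{e_i})=(\sinh t)/\sqrt n$. Fix $t$, independently
of~$q$, so that these distances exceed $R+2$.

For large~$q$, no other piece of~$Z$ comes within $t+R+2$ of~$o$. Indeed, suppose
$Y_w$ does, with $w\in\Gamma e_i$. Then case~(a) is excluded for each pair
$(e_j,w)$, so $h(e_j,w)=\delta_{ij}$ for $1\le j\le n$. Hence $w-e_i$ is an
isotropic multiple of~$e_0$, so $w=e_i$. The horoballs are far from~$o$, because
$|h(o,u)|\ge1$ for each nonzero isotropic $u\in\ord^{n+1}$.

Thus $d(x,Z)\ge R+2$. A geodesic between two limit points is a limit of segments
with endpoints in $\Gamma o\subset Z$, so it cannot pass through~$x$. Therefore the
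limit set is not all of~$\partial X$.
\end{proof}

The next two propositions show that compatible representations of the hyperplane
stabilizers fit together. We treat the real points first, then the adelic points.

\begin{prop}\label{glue}
Any two of the groups $H_i$ generate~$G$. If continuous representations
$\sigma_i\colon H_i\to\GL_N(\real)$ agree on all the intersections $H_i\cap H_j$,
then they are the restrictions of a representation of~$G$.
\end{prop}

\begin{proof}
Let $\Lg=\Lk\oplus\Lp$ be the eigenspace decomposition of the Lie algebra of~$G$
under $\operatorname{diag}(-1,1,\dots,1)$. We have $[\Lp,\Lp]=\Lk$ and
$[\Lk,\Lp]=\Lp$. Also $\Lp=\Lp_1\oplus\dots\oplus\Lp_n$, where $\Lp_j$ consists of
the matrices supported in the positions $(0,j)$ and $(j,0)$. The Lie algebra
of~$H_i$ is generated by the $\Lp_j$ with $j\ne i$. This proves the first
assertion.

Define a linear map $f\colon\Lp\to\mathfrak{gl}_N(\real)$ by letting $f=d\sigma_i$
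on~$\Lp_j$, for any $i\ne j$. Any three of the $\Lp_j$ lie in the Lie algebra of a
single~$H_i$. By trilinearity, it follows that
\[ [[f(x),f(y)],f(z)]=f([[x,y],z])\qquad\text{for all }x,y,z\in\Lp . \]
So the graph $\Lp'$ of~$f$ satisfies $[[\Lp',\Lp'],\Lp']=\Lp'$, and
$\Lg'=\Lp'+[\Lp',\Lp']$ is a perfect subalgebra of
$\Lg\oplus\mathfrak{gl}_N(\real)$ that projects onto~$\Lg$.

An element~$c$ of the kernel of this projection lies in $[\Lp',\Lp']$. Hence
$[c,\Lp']$ is contained in~$\Lp'$ and projects to zero, so it is zero. Thus $\Lg'$
is a perfect central extension of a semisimple Lie algebra, and Levi's theorem shows
that the kernel is trivial. Therefore $\Lg'$ is the graph of a representation
of~$\Lg$ that extends every~$d\sigma_i$. It integrates to the simply connected
group~$G$.
\end{proof}

\begin{prop}\label{finite}
Suppose that, for each proper subset~$I$ of $\{1,\dots,n\}$ with $|I|\ge2$, we have
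a homomorphism~$\tau_I$ with open kernel from~$U_I$ to a fixed group. Suppose also
that $\tau_I$ restricts to~$\tau_J$ whenever $J\subset I$. Then the group
\[ T=\langle\,\tau_J(U_J)\mid |J|=2\,\rangle \]
is finite and contains every $\tau_I(U_I)$.
\end{prop}

\begin{proof}
We write $\tau$ for all the~$\tau_I$, and let $J$ and~$J'$ denote sets with two
elements. Since $n\ge5$, the set $J\cup J'$ is always proper. So $\tau$ respects
every relation between elements of $U_J$ and~$U_{J'}$.

Write $U_I=\prod_\nu U_{I,\nu}$, where $\nu$ runs through the rational primes that
divide~$q$ and the primes of~$K$ that do not. Let $T_\nu$ be generated by the groups
$\tau(U_{J,\nu})$. By the preceding paragraph, the $T_\nu$ commute with each other.
Only finitely many are nontrivial, because the kernels are open. It therefore
suffices to show that $T_\nu$ is finite and contains every $\tau(U_{I,\nu})$.

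\emph{Case 1. $\nu$ is a prime of~$K$ not dividing~$q$.}
Let $A$ be the ring of integers of~$K_\nu$. The order $\ord_\nu$ is the ring of
$2\times2$ matrices over~$A$, and $h$ is unimodular. So $U_{I,\nu}$ is the
symplectic group of an orthogonal sum of hyperbolic planes over~$A$, one for each
index in $I\cup\{0\}$, and these identifications are compatible with inclusions.
Since $A$ is local, this group is generated by its root subgroups. Each root
involves at most two indices, so each root subgroup lies in some $U_{J,\nu}$ with
$J\subset I$. Hence $\tau(U_{I,\nu})\subset T_\nu$.

Each defining relation of the Steinberg group of type~$C_{n+1}$ involves only roots
in the span of two given roots. It therefore takes place in some
$U_{J\cup J',\nu}$. Thus $T_\nu$ is a quotient of the Steinberg group over a finite
quotient of~$A$, and it is finite \vide{steinberg}.

\emph{Case 2. $\nu=p$ divides~$q$.}
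Let $p^e$ be the exact power of~$p$ dividing~$q$, so $p^e>2$. For $k\ge e$, let
$U_I^k$ be the subgroup of level~$p^k$ in~$U_{I,p}$. Let $\Ll_I$ be the set of
matrices in the Lie algebra of $\mathbf G_I(\rat_p)$ with entries in
$\ord\otimes\mathbb Z_p$. Then $U_I^k=\exp(p^k\Ll_I)$, and
$U_I^k/U_I^{k+1}\cong\Ll_I/p\Ll_I$.

Because $h$ is diagonal, the equations defining the Lie algebra relate each matrix
entry only to its transposed entry. So $\Ll_I=\sum_{J\subset I}\Ll_J$. By successive
approximation, the $U_J^k$ with $J\subset I$ generate a dense subgroup of~$U_I^k$.
Hence the group $T^k=\langle\tau(U_J^k)\mid |J|=2\rangle$ contains every
$\tau(U_I^k)$.

We have $T^e=T_p$, and $T^k$ is trivial for large~$k$. Furthermore,
\[ [\tau(U_J^e),\tau(U_{J'}^k)]\subset\tau(U_{J\cup J'}^{k+1})\subset T^{k+1} . \]
It follows that each $T^k$ is normal in~$T_p$, and that $T^k/T^{k+1}$ is abelian.
This quotient is generated by finitely many elements of finite order, so it is
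finite. Therefore $T_p$ is finite.
\end{proof}

We can now prove the extension theorem from which the results of the introduction
follow.

\begin{thm}\label{extend}
Let $\Gamma$ be as in Defn.~\ref{construction}, and let
$\alpha\colon\Gamma\to\GL_N(\real)$ be a representation. Then there is a
representation~$\sigma$ of~$G$ that agrees with~$\alpha$ on a subgroup of finite
index in each~$\Delta_i$.

Suppose that, for some~$m$, they agree on $\Delta_i\cap G(m)$ for all~$i$. Then
$\alpha(\gamma)=\sigma(\gamma)\tau(\gamma)$ for all $\gamma\in\Gamma$, where $\tau$
is a representation of\/~$\Gamma$ whose image is finite and centralizes~$\sigma(G)$.
\end{thm}

\begin{proof}
Each restriction $\alpha|_{\Delta_i}$ virtually extends to an algebraic
representation~$\sigma_i$ of~$H_i$ \vide{lattice}. The representations $\sigma_i$
and~$\sigma_j$ agree on an arithmetic subgroup of $H_i\cap H_j$, hence on all of
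$H_i\cap H_j$. So Prop.~\ref{glue} provides~$\sigma$.

Now make the additional assumption, and define
$\tau(\gamma)=\sigma(\gamma)^{-1}\alpha(\gamma)$. Let $\delta\in\Delta_i$. Since
$\Delta_i\cap G(m)$ is normal in~$\Delta_i$, the matrices $\alpha(\delta)$ and
$\sigma(\delta)$ induce the same automorphism of its image. That subgroup is Zariski
dense in~$H_i$, so $\tau(\delta)$ centralizes $\sigma(H_i)$. Consequently $\tau$ is
a homomorphism on~$\Delta_i$, trivial on $\Delta_i\cap G(m)$.

By~\eqref{dense}, the restriction of~$\tau$ to $\Delta(I)$ extends uniquely to a
homomorphism~$\tau_I$ on~$U_I$ with open kernel, and these extensions are compatible
with inclusions. Proposition~\ref{finite} shows that the groups $\tau(\Delta(J))$,
for $|J|=2$, generate a finite group~$T$ that contains every $\tau(\Delta_i)$.

For $|J|=2$, the group $\tau(\Delta(J))$ centralizes $\sigma(H_i)$ for each
$i\notin J$. These $H_i$ generate~$G$ \vide{glue}, so $T$ centralizes~$\sigma(G)$.
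Since the $\Delta_i$ generate~$\Gamma$, we conclude that
$\alpha(\gamma)\in\sigma(\gamma)T$ for all $\gamma\in\Gamma$. Then $\tau$ is a
homomorphism from~$\Gamma$ to~$T$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
Present $\Lambda$ as in~\pref{setup}, and take
$\Delta_i'=\Lambda\cap H_i\cap G(1)$ in Defn.~\ref{construction}. The Zariski
closure of~$\Gamma$ contains every~$H_i$, so it is~$G$. Since $\Lambda$ is cocompact
exactly when $K\ne\rat$, Prop.~\ref{geometry} gives~\pref{main-thin}.

Let $\alpha$ have neat graph on $\Gamma\cap G(m)$, and let $\sigma$ be given by the
first part of Thm.~\ref{extend}. Like every continuous representation of~$G$, it is
algebraic. Each $\delta\in\Delta_i\cap G(m)$ has a positive power on which $\alpha$
and~$\sigma$ agree, so $\alpha(\delta)=\sigma(\delta)$ \vide{neat}. The second part
of Thm.~\ref{extend} now shows that $\alpha=\sigma$ on the finite-index subgroup
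$\ker\tau$. This subgroup is Zariski dense in~$G$, so $\sigma(G)$ lies in the
Zariski closure of $\alpha(\Gamma)$. This proves~\pref{main-virt}.

If $\alpha$ has neat graph on all of~$\Gamma$, we may take $m=1$. Then
$\alpha=\sigma$ on every~$\Delta_i$, hence on~$\Gamma$. Conversely, if $\sigma$ is a
representation of~$G$, then the eigenvalues of $\sigma(\gamma)$ lie in the group
generated by those of~$\gamma$. As $\Gamma$ is neat, $\sigma$ has neat graph
on~$\Gamma$. This proves~\pref{main-exact}.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cohomology}]
By Shapiro's lemma, $H^1(\Gamma',V)=H^1(\Gamma,W)$, where
$W=V\otimes\real[\Gamma/\Gamma']$. A class in this group is represented by an
extension $0\to W\to E\to\real\to0$ of $\Gamma$-modules. Choose $m$ with
$\Gamma\cap G(m)\subset\Gamma'$. The eigenvalues on~$E$ of an element of this normal
subgroup are $1$ and its eigenvalues on~$V$. So $E$ is of congruence type.

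By Thm.~\ref{main}, some subgroup of finite index acts on~$E$ through a
representation of~$G$. That subgroup is Zariski dense, so its action is completely
reducible. The same is then true for~$\Gamma$, and the extension splits.

The remaining assertions follow by taking $V=\real$, and by Weil's criterion
\cite{Weil}: a homomorphism from a finitely generated group to a Lie group is
locally rigid if the first cohomology with coefficients in the Lie algebra
vanishes.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{conditional}]
Present the given lattice by data $K$, $D$, $a$ as in~\pref{setup}, with $n-1$ in
place of~$n$, and use the same data to define~$G$. Then $K\ne\rat$, and each
$H_i\cap G(1)$ has finite congruence kernel. In its profinite completion, choose an
open subgroup that meets this kernel trivially, and let $\Delta_i'$ be the
corresponding subgroup of $H_i\cap G(1)$. Every subgroup of finite index
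in~$\Delta_i'$ then contains $\Delta_i'\cap G(m)$ for some~$m$.

Construct $\Gamma$ from these groups. It is Zariski dense in~$G$, and it is convex
cocompact of infinite covolume \vide{geometry}. The additional assumption of
Thm.~\ref{extend} now holds for every representation of~$\Gamma$. So, exactly as in
the proof of \ref{main}\pref{main-virt}, the group~$\Gamma$ is superrigid in~$G$.
\end{proof}

\end{document}
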